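# Which orders cast shadows? The exact scope of the potential formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck, Hobson and Norgilas proved the formula $P_{S^\nu(\mu)}=P_\nu-(P_\nu-P_\mu)^c$ for the shadow measure in the convex order on $\mathbb R$. We determine how far this result extends. Under a compactness assumption, every integral stochastic order with associative shadows has a potential for which the formula holds. On compact spaces these orders are exactly the stopping orders of strong Markov processes, which is a converse to a theorem of Rost. For the convex order on $\mathbb R^d$, all shadows in $\nu$ exist if and only if every polytope with vertices in the support of $\nu$ is a simplex. In every such case we give an explicit formula.

## 1. Introduction

### Known results

Let $\mu,\nu$ be finite measures on $\mathbb R$ with finite first moments. Write $\mu\le_E\nu$ if $\mu(f)\le\nu(f)$ for all convex $f\ge0$. Beiglböck and Juillet [BJ] proved that $\{\eta:\mu\le_{cx}\eta\le\nu\}$ then has a least element $S^\nu(\mu)$ in convex order, the *shadow*, and that shadows are associative. The main theorem of [BHN] is
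$$P_{S^\nu(\mu)}=P_\nu-(P_\nu-P_\mu)^c,\qquad P_\eta(k)=\int(k-x)^+\eta(dx),\tag{1}$$
where $h^c$ is the convex hull of $h$.

The strongest related results I know are these.

* Shadows exist for the convex-decreasing order on $\mathbb R$ (Nutz and Stebegg [NS]), and (1) holds for them (Bayraktar, Deng and Norgilas [BDN]).
* On $\mathbb R$, shadows can be taken through finitely or infinitely many marginals [NST, BHJ].
* Shadows exist for the stopping order of a Markov process. As Brückerhoff and Huesmann [BH] point out, this goes back to Rost [Ro].
* The convex order on $\mathbb R^d$, $d\ge2$, is not a lattice order [MS].

The existence results above give sufficient conditions. We give necessary and sufficient ones.

### Setting

Let $E$ be Polish and $w:E\to[1,\infty)$ continuous. Let $C_w$ be the continuous functions $f$ with $f/w$ bounded. Let $\mathcal M$ be the positive Borel measures with $\mu(w)<\infty$, with the topology induced by $C_w$. The symbols $\le,\wedge,\vee,\sigma^\pm$ refer to the setwise order of measures.

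A family $\mathcal C\subset C_w$ containing $\pm1$ defines a relation on $\mathcal M-\mathcal M$:
$$\alpha\preceq\beta\iff\alpha(f)\le\beta(f)\text{ for all }f\in\mathcal C.$$
We call $\preceq$ an *integral order* if it is antisymmetric and the intervals $\{\eta\in\mathcal M:\mu\preceq\eta\preceq\nu\}$ are compact. Compactness is automatic when $E$ is compact. Examples are the convex order on $\mathbb R^d$ (with $w=1+|x|$) and the convex-decreasing order on $\mathbb R$ (with $w=1+x^-$).

For $\mu,\nu\in\mathcal M$ put $\mathcal A(\mu,\nu)=\{\eta\in\mathcal M:\mu\preceq\eta\le\nu\}$. The shadow $S^\nu(\mu)$ is its $\preceq$-least element, if there is one. Put $\mathcal K=\{\sigma:\sigma\succeq0\}$, and write $\mu\sim\nu$ if $\mu-\nu\in\mathcal K-\mathcal K$.

* The order *has associative shadows* if $S^\nu(\mu)$ exists whenever $\mathcal A(\mu,\nu)\neq\emptyset$, and then, for $\mu=\mu_1+\mu_2$, all terms in the following identity exist and it holds:
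$$S^\nu(\mu)=S^\nu(\mu_1)+S^{\nu-S^\nu(\mu_1)}(\mu_2).\tag{2}$$
* The order *splits* if $\mu_1+\mu_2\preceq\nu$ implies $\nu=\nu_1+\nu_2$ with $\mu_i\preceq\nu_i$ (all measures in $\mathcal M$). The convex order splits by Strassen's theorem [St].
* A *potential* is a linear map $\sigma\mapsto P_\sigma$ from $\mathcal M-\mathcal M$ to the measurable functions on some measure space, modulo null sets, such that for all $\mu\sim\nu$ in $\mathcal M$:

  (P1) $\mu\preceq\nu$ if and only if $P_\mu\le P_\nu$;

  (P2) $\max(P_\mu,P_\nu)=P_\rho$ for some $\rho\in\mathcal M$ with $\rho\sim\mu$.

### New results

**Theorem 1.** *For an integral order the following are equivalent.*

*(a) It has associative shadows.*

*(b) It splits and has a potential.*

*In that case, for every potential and whenever $\mathcal A(\mu,\nu)\ne\emptyset$, there is a largest function below $P_\nu-P_\mu$ of the form $P_\rho$ with $\rho\in\mathcal M$ and $\mu+\rho\sim\nu$. Denoting it by $(P_\nu-P_\mu)^c$, we have*
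$$P_{S^\nu(\mu)}=P_\nu-(P_\nu-P_\mu)^c.\tag{3}$$
*If $E$ is compact, (a) and (b) are also equivalent to:*

*(c) There is a conservative Borel right process $X$ on $E$ such that $\mu\preceq\nu$ if and only if $\nu=\mathbb P^\mu(X_T\in\cdot)$ for some a.s. finite randomised stopping time $T$.*

Theorem 1 contains (1). For the convex order on $\mathbb R$, $\sim$ means equal mass and first moment. The function $P_\eta$ in (1) is a potential because a maximum of convex functions is convex. The competitors in (3) are the convex minorants of $P_\nu-P_\mu$ with the same asymptotes, and the largest of these is the convex hull.

The new implications are (a)⇒(b) and (a)⇒(c). The implication (c)⇒(a) is essentially Rost's. I do not prove (a)⇒(c) for non-compact $E$.

Next consider the convex order on $\mathbb R^d$. Call a set *simplicial* if the convex hull of each of its nonempty finite subsets is a simplex. Every subset of $\mathbb R$ is simplicial. So are the union of two skew lines in $\mathbb R^3$, and a median of a triangle together with the other two vertices.

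Let $F=\operatorname{supp}\nu$. Any $\mu\le_E\nu$ is carried by $\overline{\operatorname{conv}}\,F$, so we may assume that $F$ affinely spans $\mathbb R^d$.

**Theorem 2.** *The following are equivalent.*

*(i) Every $\mu\le_E\nu$ has a shadow in $\nu$.*

*(ii) Every point mass $m\delta_x\le_E\nu$ has a shadow in $\nu$.*

*(iii) $F$ is simplicial.*

*In that case (2) holds, and $F$ is covered by finitely many lines.*

Write $\hat x=(1,x)\in\mathbb R^{d+1}$, and let $\langle A\rangle$ be the linear span of $\{\hat x:x\in A\}$. Let $\Theta=(0,\infty]^{d+1}\setminus\{(\infty,\dots,\infty)\}$. For $h:\Theta\to\mathbb R$ define the monotone concave hull, with finite and possibly empty sums, by
$$h^\wedge(t)=\sup\Big\{\sum_i\lambda_ih(t^i):\ \lambda_i>0,\ t^i\in\Theta,\ \sum_i\lambda_it^i\le t\Big\}.$$

**Theorem 3.** *Let $F$ be simplicial and $\mu\le_E\nu$.*

*(A) Suppose $\overline{\operatorname{conv}}\,F$ contains no line. Then the closed convex cone generated by $\{\hat x:x\in F\}$ is $\{a_0\ge0,\dots,a_d\ge0\}$ for a basis $a=(a_0,\dots,a_d)$ of linear forms. Put*
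$$W_\eta(t)=\int\min_{j:\,t_j<\infty}t_ja_j(\hat x)\,\eta(dx).$$
*Let $\bar F$ be the closure of $\{a(\hat x)/\sum_ja_j(\hat x):x\in F\}$, and let $y^*=(1/y_0,\dots,1/y_d)$. Then*
$$W_{S^\nu(\mu)}=W_\nu-(W_\nu-W_\mu)^\wedge\quad\text{at every }y^*,\ y\in\bar F,\tag{4}$$
*and these values determine $S^\nu(\mu)$ among measures on $F$.*

*(B) In general, $F$ is a disjoint union $F_0\cup\dots\cup F_k$ with $\mathbb R^{d+1}=\bigoplus_i\langle F_i\rangle$. Here $\overline{\operatorname{conv}}\,F_0$ contains no line ($F_0$ may be empty) and each other $F_i$ lies on a line. Moreover $S^\nu(\mu)=\sum_iS^{\nu|_{F_i}}(\mu_i)$, where the $\mu_i$ are the projections (16). Each term is given by (4) or (1).*

For $d=1$ and $a(\hat x)=(1,x)$ we have $W_\eta(k,1)=k\eta(\mathbb R)-P_\eta(k)$. So (4) is the multidimensional form of (1).

**Sources of ideas.** Section 4 uses Poincaré's sweeping method. It follows the pattern of Mokobodzki's theory [Mo], which builds kernels from cones of functions assumed to have the Riesz decomposition property. Lemma 3 is due to Mokobodzki. The geometric condition in Lemma 4 also appears in Bui's work on strongly monotypic polytopes [Bu].

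## 2. Preliminaries

Call a Borel function $f$ with $f/w$ bounded *increasing* if $\sigma(f)\ge0$ for all $\sigma\in\mathcal K$, and *decreasing* if $-f$ is increasing. We enlarge $\mathcal C$ to the cone of all increasing $f\in C_w$. Comparable measures have equal mass. The sets $\{\sigma:-\kappa\le\sigma\le\kappa\}$, $\kappa\in\mathcal M$, are compact.

Since $\mathcal M\times\mathcal M$ is second countable, the order is generated by a sequence $f_n\in\mathcal C$ with $|f_n|\le w$. Put $\varphi=\sum2^{-n}f_n\in\mathcal C$. For $\sigma\in\mathcal K$,
$$0\le\sigma(f_n)\le2^n\sigma(\varphi),\qquad\text{and}\qquad\sigma(\varphi)=0\Rightarrow\sigma=0.\tag{5}$$
Hence a nonempty compact set that is directed upwards has a greatest element, the maximiser of $\varphi$. The same holds downwards.

Let $\mathcal B(\mu,\nu)=\{\rho\in\mathcal M:\rho\preceq\nu-\mu\}$.

**Lemma 1.** *Suppose the order splits. Then $\mathcal A(\mu,\nu)\neq\emptyset$ if and only if $\mathcal B(\mu,\nu)\ne\emptyset$. A measure $S$ is least in $\mathcal A(\mu,\nu)$ if and only if $\nu-S$ is greatest in $\mathcal B(\mu,\nu)$. If $S^\nu(\mu_1)$ exists, then*
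$$\mathcal B(\mu_1+\mu_2,\nu)=\mathcal B(\mu_2,\nu-S^\nu(\mu_1)).\tag{6}$$

*Proof.* If $\eta\in\mathcal A$, then $\nu-\eta\in\mathcal B$. If $\rho\in\mathcal B$, splitting $\mu+\rho\preceq\nu$ gives $\eta\in\mathcal A$ with $\rho\preceq\nu-\eta$. This proves the first two claims. By the second, $\rho+\mu_2\preceq\nu-\mu_1$ if and only if $\rho+\mu_2\preceq\nu-S^\nu(\mu_1)$. This is (6). ∎

Also, $\mathcal B(\mu_1+\mu_2,\nu)\neq\emptyset$ implies $\mathcal B(\mu_1,\nu)\ne\emptyset$. So for a splitting order, existence of shadows implies (2).

**Lemma 2.** *Suppose the order splits. For $f\in\mathcal C$, with $\sup\emptyset=-\infty$,*
$$\sup_{\eta\in\mathcal A(\mu,\nu)}(\nu-\eta)(f)=\inf\{(\nu-\mu)(g):g\in\mathcal C,\ g\ge f\}.\tag{7}$$

*Proof.* The cone $\mathcal C$ is stable under maxima: given $f,g\in\mathcal C$, split the smaller of two comparable measures along $\{f\ge g\}$. The left side of (7) equals
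$$\sup_{0\le\eta\le\nu}\ \inf_{g\in\mathcal C}\ [(\nu-\eta)(f)+\eta(g)-\mu(g)].$$
By the minimax theorem this is $\inf_g[\nu(f\vee g)-\mu(g)]$. Replacing $g$ by $f\vee g$ does not increase the bracket. ∎

Taking $f=0$ shows that, for the convex order, $\mathcal A(\mu,\nu)\neq\emptyset$ if and only if $\mu\le_E\nu$.

For a sub-Markov kernel $N$, a bounded measurable $u\ge0$ is *$N$-supermedian* if $Nu\le u$.

**Lemma 3.** *If $v\le u_1+u_2$ and all three functions are $N$-supermedian, then $v=v_1+v_2$ with $N$-supermedian $v_i\le u_i$. The same holds for bounded Borel excessive functions of a Borel Markov resolvent $(R_\lambda)$.*

*Proof.* Iterate $r\mapsto\max(v-u_2,Nr)$ starting from $0$. The iterates increase to the least supermedian majorant $r$ of $v-u_2$. It satisfies $r=\max(v-u_2,Nr)\le u_1\wedge v$. Hence $v-r=\min(u_2,v-Nr)\ge N(v-r)$. Take $v_1=r$ and $v_2=v-r$.

For a resolvent, apply this to $N=\lambda R_\lambda$ and call the result $r^\lambda$. For $\alpha<\lambda$, the kernel $\alpha R_\alpha$ is a convex combination of powers of $\lambda R_\lambda$. So $r^\lambda$ increases to some $r$ as $\lambda\to\infty$, and both $r$ and $v-r$ are $\alpha R_\alpha$-supermedian for every $\alpha$. Take their excessive regularisations. ∎

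## 3. Proof of (a)⇔(b) and (3)

**(b)⇒(a) and (3).** Fix $\rho_0\in\mathcal B(\mu,\nu)$. By (P1),
$$\mathcal B(\mu,\nu)=\{\rho\in\mathcal M:\mu+\rho\sim\nu,\ P_\rho\le P_\nu-P_\mu\}.$$
By (P2) this set is directed upwards. Its part above $\rho_0$ is compact, since its translate by $\mu$ is a closed subset of an order interval. So it has a greatest element. Lemma 1 gives (a) and (3).

**(a)⇒(b).** If $\mu_1+\mu_2\preceq\nu$, then $S^\nu(\mu_1+\mu_2)=\nu$ by equality of masses. So (2) shows that the order splits.

Let $\beta$ be a signed measure such that $\{\rho\in\mathcal M:\rho\preceq\beta\}$ is nonempty. By Lemma 1 with $(\mu,\nu)=(\beta^-,\beta^+)$, this set has a greatest element $[\beta]$, and $0\le[\beta]\le\beta^+$.

Suppose $\alpha_1,\alpha_2\preceq\gamma$ are signed measures. Put $\iota=\alpha_1\wedge\alpha_2$ and $\tilde\gamma=\iota+[\gamma-\iota]$. Since $0\le\alpha_i-\iota\preceq\gamma-\iota$,
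$$\alpha_1,\alpha_2\preceq\tilde\gamma\preceq\gamma,\qquad\alpha_1\wedge\alpha_2\le\tilde\gamma\le(\alpha_1\wedge\alpha_2)\vee\gamma.\tag{8}$$
Changing signs, if $\alpha\preceq\gamma_1,\gamma_2$, there is $\tilde\alpha$ with
$$\alpha\preceq\tilde\alpha\preceq\gamma_1,\gamma_2,\qquad(\gamma_1\vee\gamma_2)\wedge\alpha\le\tilde\alpha\le\gamma_1\vee\gamma_2.\tag{9}$$

*Interpolation.* Let $\alpha_i\preceq\gamma_j$ for $i,j\in\{1,2\}$, and put $\kappa=|\alpha_1|+|\alpha_2|+|\gamma_1|+|\gamma_2|$. Consider quadruples of measures lying setwise between $-\kappa$ and $\kappa$ with
$$\alpha_i\preceq\alpha_i'\preceq\gamma_j'\preceq\gamma_j\quad\text{for all }i,j.$$
They form a nonempty compact set. Choose one minimising $(\gamma_1'+\gamma_2'-\alpha_1'-\alpha_2')(\varphi)$.

Replacing one $\gamma_j'$ by means of (8), or one $\alpha_i'$ by means of (9), gives another such quadruple. By minimality and (5), the replacement changes nothing. Hence
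$$\gamma_1'\wedge\gamma_2'\ge\alpha_1'\wedge\alpha_2',\qquad\gamma_1'\vee\gamma_2'\ge\alpha_1'\vee\alpha_2'.$$
Adding gives $\gamma_1'+\gamma_2'\ge\alpha_1'+\alpha_2'$, and equality holds because the masses agree. By (5), all four measures coincide. Thus some $\zeta$ satisfies $\alpha_i\preceq\zeta\preceq\gamma_j$ for all $i,j$.

*Suprema.* Let $\mu\sim\nu$ in $\mathcal M$. They have a signed upper bound, so by (8) they have an upper bound $\gamma_0\in\mathcal M$. Let $\rho$ minimise $\varphi$ on the compact set $\{\gamma\in\mathcal M:\mu,\nu\preceq\gamma\preceq\gamma_0\}$.

Let $\gamma$ be any signed upper bound of $\mu,\nu$. Interpolation followed by (8) gives $\zeta\in\mathcal M$ with $\mu,\nu\preceq\zeta\preceq\rho,\gamma$. Minimality forces $\zeta=\rho$, so $\rho\preceq\gamma$. Thus $\mu,\nu$ have a $\preceq$-supremum $\mu\curlyvee\nu=\rho$ among signed measures, and it belongs to $\mathcal M$.

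*The potential.* The space $\mathcal L=\mathcal K-\mathcal K$ is therefore a vector lattice, with $\sigma\curlyvee0=(\sigma^+\curlyvee\sigma^-)-\sigma^-$. We write $\curlywedge$ for its infimum. The formula $\|\sigma\|=(\sigma\curlyvee(-\sigma))(\varphi)$ defines a lattice norm that is additive on $\mathcal K$.

By Kakutani's theorem [K], a Banach lattice whose norm is additive on the positive cone is lattice isometric to some $L^1(m)$. Applied to the completion of $\mathcal L$, this gives a linear lattice embedding $P:\mathcal L\to L^1(m)$ with
$$\int P_\sigma\,dm=\sigma(\varphi)\qquad(\sigma\in\mathcal K).\tag{10}$$
Extend $P$ linearly to $\mathcal M-\mathcal M$ in any way. Then (P1) holds, and (P2) holds with $\rho=\mu\curlyvee\nu$. ∎

## 4. Proof of (a)⇔(c)

In this section $E$ is compact. The $f_n$ separate measures, so their span is dense in $C(E)$.

### (c)⇒(a)

The order splits, because the same stopping time can be used under $\mathbb P^{\mu_1}$ and $\mathbb P^{\mu_2}$. For $f\in\mathcal C$ and large $c$, the function $c-f$ is excessive. Conversely, bounded Borel excessive functions are decreasing, by optional stopping.

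Assume $\mathcal A(\mu,\nu)\ne\emptyset$, and let $M(f)$ be the quantity in (7). Let $h_1,h_2,g\in\mathcal C$ with $g\ge h_1+h_2$. Apply Lemma 3 to $2c-g\le(c-h_1)+(c-h_2)$. It gives $g=g_1+g_2$ with increasing Borel functions $g_i\ge h_i$. For $\eta\in\mathcal A(\mu,\nu)$,
$$(\nu-\eta)(h_i)\le(\nu-\eta)(g_i)\le(\nu-\mu)(g_i).$$
By (7), $M(h_1)+M(h_2)\le M(h_1+h_2)$. The reverse inequality is trivial, so $M$ is additive.

A maximiser for a finite sum of elements of $\mathcal C$ therefore maximises each summand. By compactness, one $\eta$ is a maximiser for every $f\in\mathcal C$. It is the shadow, and Lemma 1 gives (2).

### (a)⇒(c)

We use the lattice structure and the map $P$ from Section 3.

**Step 1: the terminal kernel.** For bounded upper semicontinuous (usc) $h$, put
$$\Phi_h(\mu)=\max\{\eta(h):\eta\in\mathcal M,\ \eta\succeq\mu\}.$$
This function is usc and positively homogeneous, and it is additive by splitting. Semicontinuous affine functions on a compact convex set satisfy the barycentric formula [Ph]. Hence
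$$\Phi_h(\mu)=\int\Phi_h(\delta_x)\,\mu(dx).\tag{11}$$

The set $\{\eta\in\mathcal M:\eta\succeq\mu\}$ is compact and stable under $\curlyvee$, so it has a greatest element $\mu H$. For $f\in\mathcal C$ we have $\mu H(f)=\Phi_f(\mu)$. By (11) and density, $H$ is given by a Borel Markov kernel. If $\mu\preceq\nu$ then $\mu H=\nu H$. In particular $H^2=H$.

For $f\in\mathcal C$, the function $p_f=Hf-f$ is nonnegative, usc and decreasing. Put
$$p=p_\varphi,\qquad\partial=\{p=0\}=\{x:\delta_xH=\delta_x\}.$$
Every $p_f$ vanishes on $\partial$. Since $Hp=0$, every $\mu H$ is carried by $\partial$.

**Step 2: exit kernels.** For open $U$ put
$$\mathcal D_U(\mu)=\{\eta\in\mathcal M:\eta\succeq\mu,\ \eta|_U\le\mu H\}.$$
This set is compact because $U$ is open, and it contains $\mu H$. With $\eta_1,\eta_2$ it contains their lower bound $S^{\eta_1\vee\eta_2}(\mu)$. So it has a least element $\mu Q_U$, which is carried by $U^c\cup\partial$.

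Fix $f\in\mathcal C$ and let $h=p_f1_{U^c}$, a usc function. If $\eta\succeq\mu$, then $\eta'=\eta|_{U^c}+(\eta|_U)H$ belongs to $\mathcal D_U(\mu)$. So $\mu Q_U(p_f)\ge\eta'(p_f)=\eta(h)$, with equality for $\eta=\mu Q_U$. Thus
$$\mu Q_U(f)=\mu H(f)-\Phi_h(\mu).$$
By (11), $Q_U$ is a Borel Markov kernel.

Say that $\sigma\in\mathcal K$ is *located in $U$* if $\theta^-$ is carried by $U$ whenever $0\preceq\theta\preceq\sigma$. This property passes to smaller elements of $\mathcal K$. A nonzero element has a nonzero negative part, so it cannot be located in two disjoint sets.

*Claim: $\mu Q_U-\mu$ is located in $U$.* Write $\eta=\mu Q_U$. Let $0\preceq\theta\preceq\eta-\mu$, and put $\chi=\theta^-|_{U^c}$. Splitting $\theta^-\preceq\theta^+$ gives $\chi'\le\theta^+$ with $0\preceq\chi'-\chi\preceq\theta$. Hence $\mu+\chi'\preceq\eta+\chi$.

Split again: $\eta+\chi=\eta'+\chi''$ with $\mu\preceq\eta'$ and $\chi'\preceq\chi''$. Since $\chi(U)=0$, we have $\eta'\in\mathcal D_U(\mu)$. So $\eta\preceq\eta'$, that is, $\chi''\preceq\chi$. Therefore $\chi=\chi'$. These two measures are mutually singular, so $\chi=0$.

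**Step 3: the Green kernel.** An *$\varepsilon$-decomposition* of $\sigma\in\mathcal K$ is a sequence $\sigma_k\in\mathcal K$ with $P_\sigma=\sum_kP_{\sigma_k}$, where $\sigma_k$ is located in an open set $U_k$ of diameter at most $\varepsilon$, together with points $z_k\in U_k$.

Such decompositions exist. Let $U_1,U_2,\dots$ run cyclically through a finite cover of $E$ by nonempty open sets of diameter at most $\varepsilon$. Put $\mu_0=\mu$ and $\mu_k=\mu_{k-1}Q_{U_k}$. This sequence is $\preceq$-increasing, so it converges. Since $\mu_k|_{U_k}\le\mu H$, the limit is at most $\mu H$ on each set of the cover. By equality of masses, it equals $\mu H$.

By (10), the increments $\mu_k-\mu_{k-1}$ form an $\varepsilon$-decomposition of $\mu H-\mu$. A general $\sigma=\nu-\mu\in\mathcal K$ satisfies $\sigma\preceq\mu H-\mu$. It is decomposed by the increments of $\sigma\curlywedge(\mu_k-\mu)$, which lie between $0$ and $\mu_k-\mu_{k-1}$ in the order $\preceq$.

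Take an $\varepsilon$-decomposition $(\sigma_k)$ and an $\varepsilon'$-decomposition $(\sigma'_l)$ of $\sigma$. With $0/0=0$, put
$$c_{kl}=\int P_{\sigma_k}P_{\sigma_l'}/P_\sigma\,dm.$$
The row sums are $\sigma_k(\varphi)$ and the column sums are $\sigma_l'(\varphi)$. If $c_{kl}>0$, then $\sigma_k\curlywedge\sigma_l'\neq0$, so $U_k$ meets $U_l'$. For $g\in C(E)$ with modulus of continuity $\omega_g$, this gives
$$\Big|\sum_k\sigma_k(\varphi)g(z_k)-\sum_l\sigma_l'(\varphi)g(z_l')\Big|\le\omega_g(\varepsilon+\varepsilon')\,\sigma(\varphi).\tag{12}$$

So, as $\varepsilon\to0$, the measures $\sum_k\sigma_k(\varphi)\delta_{z_k}$ converge to a measure $\Gamma\sigma\ge0$ of mass $\sigma(\varphi)$, independent of all choices. The map $\Gamma$ is additive, because decompositions can be merged. If $\sigma$ is located in $U$, then $U_k$ meets $U$ whenever $\sigma_k\neq0$. In that case $\Gamma\sigma$ is carried by $\overline U$.

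Define $V(x,\cdot)=\Gamma(\delta_xH-\delta_x)$. For the above decomposition of $\mu H-\mu$, the first sum in (12) equals $\mu(v_\varepsilon)$, where
$$v_\varepsilon=\sum_kg(z_k)\,Q_{U_1}\cdots Q_{U_{k-1}}(Q_{U_k}\varphi-\varphi)$$
is Borel. By (12), $v_\varepsilon\to Vg$ uniformly. So $V$ is a bounded Borel kernel with $V1=p$ and $\mu V=\Gamma(\mu H-\mu)$. By additivity,
$$\mu\preceq\nu\ \Longrightarrow\ \mu V-\nu V=\Gamma(\nu-\mu)\ge0,\text{ with mass }(\nu-\mu)(\varphi).\tag{13}$$
In particular, $Vg$ is decreasing for bounded Borel $g\ge0$.

We also need that
$$\mu V-\mu Q_UV\text{ is carried by }U.\tag{14}$$
Take open sets $O_n\uparrow U$ with $\overline{O_n}\subset U$. The measures $\mu Q_{O_n}$ increase, and they are $\preceq\mu Q_U$. Their limit lies in $\bigcap_n\mathcal D_{O_n}(\mu)=\mathcal D_U(\mu)$, so it is $\mu Q_U$. Since $\Gamma(\mu Q_{O_n}-\mu)$ is carried by $\overline{O_n}$,
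$$\Gamma(\mu Q_U-\mu)(U^c)\le(\mu Q_U-\mu Q_{O_n})(\varphi)\to0.$$

**Step 4: the resolvent.** We first prove a domination principle. *Let $g$ be bounded and Borel, and let $u\ge0$ be decreasing. If $Vg\le u$ on $\{g>0\}$, then $Vg\le u$ everywhere.*

Let $A\subset\{g>0\}$ be compact. The inequality $V(g1_A)\le u+Vg^-$ holds on $A$. It also holds on $\partial$, where the left side vanishes. By (14),
$$V(g1_A)=Q_{A^c}V(g1_A)\le Q_{A^c}(u+Vg^-)\le u+Vg^-.$$
Inner regularity of each $V(x,\cdot)$ completes the argument.

For constant $u$ this is the complete maximum principle. Hunt's theorem [Me, Ch. X] states that a bounded kernel $V$ satisfying this principle has a sub-Markov resolvent $(V_\lambda)$ with
$$V-V_\lambda=\lambda VV_\lambda=\lambda V_\lambda V.$$
Let $u\ge0$ be decreasing and $g=\lambda(u-\lambda V_\lambda u)$. Then $Vg=\lambda V_\lambda u\le u$ on $\{g>0\}$. So $\lambda V_\lambda u\le u$ everywhere.

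Define
$$R_\lambda=V_\lambda(I-H)+\lambda^{-1}H.$$
For $g\ge0$ the function $Hg$ is decreasing, so $\lambda V_\lambda Hg\le Hg$ and $R_\lambda g\ge0$. Also $\lambda R_\lambda1=1$. The resolvent equation follows from $H^2=H$ and $HV_\lambda=0$.

For $f\in\mathcal C$ we have $\lambda R_\lambda f-f=p_f-\lambda V_\lambda p_f$. Hence
$$\lambda R_\lambda f\ge f\quad(f\in\mathcal C),\qquad\lambda R_\lambda\varphi-\varphi=V_\lambda1\le1/\lambda.\tag{15}$$
By (5) and density, $\lambda R_\lambda f\to f$ uniformly for every $f\in C(E)$.

**Step 5: the process.** We use the Ray–Knight construction [G]. Let $\mathcal R$ be the smallest convex cone that contains all $R_\lambda C(E)^+$ and is stable under $\wedge$ and under the $R_\lambda$. It separates points by Step 4. The construction gives the following.

* There is a compact metric space $\bar E$ containing $E$ as a dense Borel subset, with the same Borel sets on $E$. The space $C(\bar E)|_E$ is the uniform closure of $\mathcal R-\mathcal R$.
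* The resolvent extends to a Markov resolvent $\bar R_\lambda$ on $\bar E$ that preserves $C(\bar E)$.
* The weak limits $\Pi(z,\cdot)=\lim_{\lambda\to\infty}\lambda\bar R_\lambda(z,\cdot)$ exist, and $\Pi\bar R_1=\bar R_1$.
* On $D=\{z:\Pi(z,\cdot)=\delta_z\}$ there is a conservative Borel right process with resolvent $\bar R_\lambda$.

By Step 4, $C(E)\subset C(\bar E)|_E$. So the identity of $E$ extends to a continuous map $\pi:\bar E\to E$, where $E$ has its original topology.

*Claim: if $\bar R_1(z,\cdot)$ is carried by $E$, then $z\in E$.* By the resolvent equation, all the measures $\eta_\lambda=\lambda\bar R_\lambda(z,\cdot)$ are carried by $E$. Let $x=\pi(z)$ and $\sigma_\lambda=\eta_\lambda-\delta_x$. Extending (15) by continuity gives $\sigma_\lambda\succeq0$ and $\sigma_\lambda(\varphi)\le1/\lambda$. So $\sigma_\lambda H=0$, and by (13) the total variation of $\sigma_\lambda V$ is at most $1/\lambda$. Thus, for each $\alpha>0$,
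$$\sigma_\lambda R_\alpha=\sigma_\lambda V(I-\alpha V_\alpha)(I-H)\to0\qquad(\lambda\to\infty).$$
The resolvent equation also gives $\eta_\lambda\bar R_\alpha\to\bar R_\alpha(z,\cdot)$. Hence $\bar R_\alpha(z,\cdot)=R_\alpha(x,\cdot)$ for all $\alpha$. It follows that every function in $\mathcal R$ takes the same value at $z$ and $x$. So $z=x$, which proves the claim.

Thus $E$ is the zero set of $\bar R_11_{\bar E\setminus E}$. For $x\in E$, the identity $\Pi\bar R_1=\bar R_1$ shows that $\Pi(x,\cdot)$ is carried by $E$. Its image under $\pi$ is $\delta_x$ by Step 4. Hence $E\subset D$.

As the zero set of a $1$-excessive function, $E$ is absorbing. Restricting the process to $E$ gives a conservative Borel right process $X$ with resolvent $(R_\lambda)$. Its paths are right-continuous in the original topology, because $\pi$ is continuous.

**Step 6: the order.** For $f\in\mathcal C$, the function $\max f-f$ is excessive by Step 4. Optional stopping shows that every stopped law $\nu=\mathbb P^\mu(X_T\in\cdot)$ satisfies $\mu\preceq\nu$.

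For the converse, let $\zeta$ be the entry time of $\partial$. We have $\lambda R_\lambda p=p-V_\lambda1$, so $p$ is excessive. Hence $X_t\in\partial$ for all $t\ge\zeta$. For bounded $g\ge0$ vanishing on $\partial$, we have $R_\lambda g=V_\lambda g\uparrow Vg$ as $\lambda\downarrow0$. So $X$ killed at $\zeta$ is a Borel right process on $E\setminus\partial$ whose potential kernel is the restriction of $V$. In particular $\mathbb E^x\zeta\le p(x)<\infty$.

Rost's theorem ([Ro]; see also [F]) states that if a Borel right process has potential kernel $V$, the measure $\mu V$ is $\sigma$-finite and $\nu V\le\mu V$, then $\nu$ is the law of the process started from $\mu$ at a randomised stopping time.

Let $\mu\preceq\nu$. By (13) and Rost's theorem, there is $T$ with $\mathbb P^\mu(X_T\in\cdot\,,T<\zeta)=\nu|_{E\setminus\partial}$. Let $\nu'$ be the law of $X_{T\wedge\zeta}$. Then $\nu'-\nu$ is carried by $\partial$, and both measures are $\succeq\mu$. Therefore
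$$\nu'-\nu=(\nu'-\nu)H=\mu H-\mu H=0.$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

From now on $\preceq$ is the convex order. A *dependence* is a finitely supported signed measure $c$ with $\int\hat x\,dc=0$. A *circuit* is a nonzero dependence with minimal support. It is *crossing* if both $c^+$ and $c^-$ have at least two atoms. Points are in *convex position* if none lies in the convex hull of the others.

**Lemma 4.** *For $F$ affinely spanning $\mathbb R^d$, the following are equivalent: (α) $F$ is simplicial; (β) $F$ has no $d+2$ points in convex position; (γ) $F$ carries no crossing circuit. Such a set is covered by finitely many lines.*

*Proof.* Clearly (α) implies (β).

Suppose $c$ is a crossing circuit. Add points of $F$ to its support, each outside the affine hull so far, until they span $\mathbb R^d$. This gives $d+2$ points whose only dependences are multiples of $c$. They are in convex position, so (β) implies (γ).

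The vertices of a polytope that is not a simplex carry a circuit, which must be crossing. So (γ) implies (α).

If $F$ is not covered by finitely many lines, a greedy choice gives arbitrarily large finite subsets with no three points collinear. A generic projection to the plane preserves this property. By the Erdős–Szekeres theorem [ES], a large enough planar set with no three points collinear has $d+2$ points in convex position. Their preimages contradict (β). ∎

The implication (i)⇒(ii) is trivial.

**(ii)⇒(iii).** Suppose $x_1,\dots,x_{d+2}\in F$ are in convex position. Choose $r>0$ so that each $x_i$ has distance more than $3r$ from the convex hull of the others. Let $\nu_i$ be the restriction of $\nu$ to the ball $B(x_i,r)$.

The $d+2$ vectors $\int\hat x\,d\nu_i$ are linearly dependent. So there is $\sigma=\sum c_i\nu_i\ne0$ with $|c_i|\le1$ and $\int\hat x\,d\sigma=0$. By antisymmetry we may assume $\sigma\not\succeq0$, changing its sign if necessary. Put
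$$f=\operatorname{dist}\big(\cdot,\operatorname{conv}\{x_i:c_i<0\}\big)-s,$$
with $s\in(r,2r)$ chosen so that $\nu(f=0)=0$. This convex function is negative on the balls with $c_i<0$ and positive on the other balls.

Let $\eta=\nu|_{\{f<0\}}$, and let $\mu$ be the point mass with the mass and barycentre of $\eta$. Both $\eta$ and $\eta+\sigma$ belong to $\mathcal A(\mu,\nu)$. Among all submeasures of $\nu$, only $\eta$ minimises the integral of $f$. So a shadow of $\mu$ would equal $\eta$. This would give $\sigma\succeq0$, a contradiction.

**(iii)⇒(ii).** Let $\mathcal A_z=\{0\le\eta\le\nu:\int\hat x\,d\eta=z\}$ and $Z=\{z:\mathcal A_z\neq\emptyset\}$. By Jensen's inequality, $\mathcal A(m\delta_x,\nu)=\mathcal A_{m\hat x}$. We show that every nonempty $\mathcal A_z$ has a least element.

First let $z$ be in the relative interior of the convex set $Z$. Let $\psi(x)=\sqrt{1+|x|^2}$, and let $\eta$ minimise $\eta(\psi)$ on $\mathcal A_z$. The minimum value is convex in $z$, so it has a subgradient at $z$. This gives an affine function $\ell$ such that $\eta$ minimises the integral of $\psi-\ell$ among all submeasures of $\nu$. Thus $\eta=\nu$ on $\{\psi<\ell\}$ and $\eta=0$ on $\{\psi>\ell\}$.

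Take $\eta'\in\mathcal A_z$ and $f\in\mathcal C$, and put $\sigma=\eta'-\eta$. Then $\sigma^+$ and $\sigma^-$ are carried by disjoint Borel sets
$$F^+\subset F\cap\{\psi\ge\ell\},\qquad F^-\subset F\cap\{\psi\le\ell\}.$$
We use two classical facts.

* A finite measure on a Borel set can be replaced by a finitely supported one on the same set, preserving the integrals of finitely many given integrable functions [Ri].
* Every dependence is a sum of circuits whose nonzero coefficients agree with it in sign [Rk].

Apply the first to $\sigma^\pm$ with the functions $\hat x$ and $f$, and the second to the resulting dependence. We get $\sigma(f)=\sum_cc(f)$, a finite sum over circuits with $c^\pm$ carried by $F^\pm$.

Each of these circuits satisfies $c(\psi)=c(\psi-\ell)\ge0$. If $c^+$ were a single atom, strict convexity would give $c(\psi)<0$. By (γ), $c^-$ is therefore a single atom, and so $c(f)\ge0$. Hence $\eta\preceq\eta'$.

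Now let $z\in Z$ be arbitrary. The set $Z$ is symmetric about $z_1=\frac12\int\hat x\,d\nu$. So $z_t=(1-t)z+tz_1$ is in its relative interior for $0<t\le1$. The least element $\eta_t$ of $\mathcal A_{z_t}$ satisfies $\eta_t\preceq(1-t)\eta'+t\nu/2$ for every $\eta'\in\mathcal A_z$. Any cluster point of $\eta_t$ as $t\to0$ is least in $\mathcal A_z$.

**(iii)⇒(i).** The last argument used only (γ), so it applies to every submeasure of $\nu$. By Lemma 1 and induction on the number of atoms, every finitely supported $\mu\le_E\nu$ has a shadow.

For general $\mu$, take finitely supported $\mu_n\preceq\mu$ with $\mu_n\to\mu$, given by conditional expectations on refining finite partitions. Then $S^\nu(\mu_n)\preceq\eta$ for every $\eta\in\mathcal A(\mu,\nu)$. Any cluster point of $S^\nu(\mu_n)$ lies in $\mathcal A(\mu,\nu)$ and is least there. The same holds in every submeasure of $\nu$, so (6) gives (2). ∎

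## 6. Proof of Theorem 3

### Part (A)

**Reduction to a simplex.** The closed convex cone generated by $\{\hat x:x\in F\}$ contains no line. So some linear form $\ell$ is positive on its nonzero elements. Replace each measure $\eta$ by the image of $\ell(\hat x)\eta(dx)$ under $x\mapsto\hat x/\ell(\hat x)$. This preserves $\le$ and the integrals of positively homogeneous functions on $\mathbb R^{d+1}$. It therefore preserves the convex order, which is tested by sublinear functions.

The map also preserves convex position, which is an open condition. So the new support is compact and satisfies (β). Its convex hull has at most $d+1$ extreme points, so it is a simplex. This gives the forms $a_j$.

Taking $\ell=\sum a_j$, we may now assume that $F=\bar F$ is a compact subset of the standard simplex $\Delta\subset\mathbb R^{d+1}$ and contains the vertices $e_0,\dots,e_d$. Put
$$G(x,y)=\min_{j:\,y_j>0}x_j/y_j=\max\{r:x\ge ry\}.$$
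Then $W_\eta(y^*)=\eta(G(\cdot,y))$. The function $G(\cdot,y)$ is concave, and on $\Delta$ we have $G(x,y)<1=G(y,y)$ for $x\ne y$.

**Chains.** *If $x,y\in F$ and $x_j,y_j>0$, then $x/x_j$ and $y/y_j$ are comparable coordinatewise.*

Indeed, let $x\neq y$. The $d+2$ points $x$, $y$, $e_i$ $(i\ne j)$ are not in convex position, and the $e_i$ are extreme. So one of $x,y$, say $x$, is a convex combination of the others. Then $x/x_j\ge y/y_j$.

**Finite subsets.** Let $Y\subset F$ be finite and contain the vertices. For $x\in\Delta$, let $K_Y(x,\cdot)$ be the shadow of $\delta_x$ in the counting measure of $Y$, which exists by Theorem 2. It is the least probability on $Y$ with barycentre $x$.

For continuous concave $v$, the value $K_Yv(x)$ is thus the maximum of $\xi(v)$ over such probabilities $\xi$. Hence $K_Yv$ is concave, increases with $Y$, is at most $v$, and equals $v$ on $Y$.

For $z\in Y$, the point $x$ is the barycentre of $G(x,z)\delta_z$ plus a positive measure on the vertices. This gives $K_YG(\cdot,z)\ge G(\cdot,z)$, and therefore
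$$K_YG(\cdot,z)=G(\cdot,z)\qquad(z\in Y).$$

Define a kernel $N$ on $Y$ by $N(x,\cdot)=K_{Y\setminus\{x\}}(x,\cdot)$ if $x$ is not a vertex, and $N(x,\cdot)=0$ if it is. Regard $G$ as a $Y\times Y$ matrix. Then $(I-N)G$ is diagonal, by the last display for $Y\setminus\{x\}$ and because $G(e_i,z)=0$ for $z\neq e_i$. Its diagonal entries are positive, because $G<1$ off the diagonal.

Hence $G$ is invertible, and every $N$-supermedian function is a nonnegative combination of the functions $G(\cdot,z)$, $z\in Y$.

Choose such sets $Y_1\subset Y_2\subset\cdots$ with union dense in the intersection of $F$ with the relative interior of each face of $\Delta$. The function $\lim_nK_{Y_n}v$ is finite and concave, so it is continuous on each of these relative interiors. Thus
$$K_{Y_n}v\uparrow v\quad\text{on }F.$$
Each $K_{Y_n}v$ is a linear combination of the $G(\cdot,z)$, $z\in Y_n$. So the numbers $W_\eta(z^*)$, $z\in F$, determine any measure $\eta$ on $F$.

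**The formula.** Put $\rho=\nu-S^\nu(\mu)$ and $h=W_\nu-W_\mu$. Since $\mu\preceq S^\nu(\mu)$, we have $W_\rho\ge h$ on $\Theta$. Also $W_\rho(t)\ge\sum\lambda_iW_\rho(t^i)$ whenever $\sum\lambda_it^i\le t$. Hence $W_\rho\ge h^\wedge$.

For the reverse inequality, fix $y\in F$. By Lemma 2,
$$W_\rho(y^*)=\sup\{(\nu-\mu)(v):v\text{ concave and Lipschitz},\ v\le G(\cdot,y)\}.$$
Fix such a $v$, a constant $c\ge0$ with $v+c\ge0$ on $\Delta$, and a set $Y\ni y$ as above. The functions $v+c$, $G(\cdot,y)$ and $c$ are $N$-supermedian. By Lemma 3, on $Y$ we have
$$v+c=u_1+u_2,\qquad u_1=\sum_{z\in Y}\lambda_zG(\cdot,z)\le G(\cdot,y),\qquad u_2=\sum_{z\in Y}\lambda_z'G(\cdot,z)\le c,$$
with $\lambda_z,\lambda'_z\ge0$.

Extend $u_1,u_2$ to $\Delta$ by these formulas, so that $K_Yu_i=u_i$. Then $K_Yv=u_1-(c-u_2)$ on $\Delta$, where $c-u_2$ is nonnegative and convex. As $\mu\le_E\nu$,
$$\nu(K_Yv)-\mu(v)\le(\nu-\mu)(K_Yv)\le(\nu-\mu)(u_1)=\sum_z\lambda_zh(z^*).$$

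We check that $\sum_{\lambda_z>0}\lambda_zz^*\le y^*$. Fix $j$ with $y_j>0$. If $\lambda_z>0$, then $z_j>0$, because
$$\lambda_z\le u_1(z)\le G(z,y)\le z_j/y_j.$$
Among these points $z$ and the point $y$, choose $x$ with $x/x_j$ largest, using the chain property. Then $G(x,z)=x_j/z_j$ and $G(x,y)=x_j/y_j$. So $u_1(x)\le G(x,y)$ reads $\sum_{\lambda_z>0}\lambda_z/z_j\le1/y_j$, as required.

Therefore $\nu(K_Yv)-\mu(v)\le h^\wedge(y^*)$. Take $Y=Y_n\cup\{y\}$, let $n\to\infty$, and take the supremum over $v$. This gives $W_\rho(y^*)\le h^\wedge(y^*)$ and proves (4).

### Part (B)

Call a line $L$ *rich* if $F\cap L$ is infinite, and *full* if $F\cap L$ is unbounded in both directions. By Lemma 4 there are finitely many rich lines, and they cover all but finitely many points of $F$.

If $L$ is rich, every nonzero vector of $\langle L\rangle$ can be written as $\alpha\hat p+\alpha'\hat q$ with distinct $p,q\in F\cap L$ and $\alpha\alpha'<0$. The points $p,q$ can be chosen outside any given finite set.

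**Full lines split off.** Let $L$ be rich. Suppose $Z\subset F\setminus L$ is minimal with $\langle Z\rangle\cap\langle L\rangle\neq\{0\}$. Then $Z$ is affinely independent and $|Z|\ge2$. The intersection is spanned by one vector $b=\sum_{z\in Z}\beta_z\hat z$ with all $\beta_z\ne0$.

Each representation $b=\alpha\hat p+\alpha'\hat q$ with distinct $p,q\in F\cap L$ gives a circuit. Taking $\alpha\alpha'<0$ and using (γ), we find that *all $\beta_z$ have the same sign*. So $b$ is a multiple of $\hat x$ for some $x\in L$. If $L$ were full, points $p,q$ on opposite sides of $x$ would give a crossing circuit.

Hence $\langle L\rangle\cap\langle F\setminus L\rangle=\{0\}$ for every full line $L$. Let $F_1,\dots,F_k$ be the intersections of $F$ with the full lines, and let $F_0$ be the rest. Then $\mathbb R^{d+1}=\bigoplus_i\langle F_i\rangle$.

**The spaces $\langle L\rangle$, $L$ rich, are independent.** Otherwise take a minimal dependent family $L,L_1,\dots,L_n$, and put $J=\langle L\rangle\cap\bigoplus_i\langle L_i\rangle$. By minimality, every nonzero $b\in J$ has all its components $b_i\in\langle L_i\rangle$ nonzero.

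* If $\dim J=1$, let $b$ span $J$. Choose two points of $F\setminus L$ on each $L_i$, in such a way that $b_1$ has coefficients of opposite signs.
* If $\dim J=2$, then $n\ge2$ and $b\mapsto b_2$ maps $J$ bijectively onto $\langle L_2\rangle$. Choose $b$ with $b_2=\hat p$ for some $p\in(F\cap L_2)\setminus L$. Use only $p$ on $L_2$, and choose points on the other lines as before.

In both cases the chosen points are affinely independent, and their span meets $\langle L\rangle$ exactly in $\mathbb Rb$. The points that occur in $b$ form a minimal set $Z$ with coefficients of both signs. This contradicts the same-sign property.

Thus $F_0$ lies in the union of a finite set and finitely many rays with linearly independent directions. So $\overline{\operatorname{conv}}\,F_0$ contains no line.

**The shadow factorises.** By Strassen's theorem, $\mu$-almost every $x$ is the barycentre of a probability on $F$. For such $x$, the component of $\hat x$ in $\langle F_i\rangle$ has the form $m_i(x)\,\widehat{q_i(x)}$ with $m_i(x)\ge0$. Define
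$$\mu_i=\int_{\{m_i>0\}}m_i(x)\,\delta_{q_i(x)}\,\mu(dx).\tag{16}$$
Then $\mu\preceq\sum_i\mu_i$ by Jensen's inequality.

Every probability on $F$ with barycentre $x$ gives $F_i$ mass $m_i(x)$, with barycentre $q_i(x)$ when that mass is positive. Applied to a martingale kernel, this shows that $\mu\preceq\eta\le\nu$ implies $\mu_i\preceq\eta|_{F_i}$ for all $i$. Hence
$$\mathcal A(\mu,\nu)=\sum_i\mathcal A(\mu_i,\nu|_{F_i}),$$
and the least element of this set is the sum of the least elements. ∎
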